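\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\qed{\hfill\rule{5pt}{8pt}\medskip}
\def\pf{\noindent{\it Proof.} }
\def\one{\mathbf 1}
\def\ee{\mathbf e}
\def\eps{\varepsilon}
\title{\bf Asymptotic solution for the rainbow and Tur\'an numbers of all graph tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rainbow number $rb(n,H)$ is the least number of colors that forces a copy of $H$ with no repeated color in an edge-colored $K_n$. It is known exactly for all matchings $kK_2$. For $k$ disjoint copies of a general graph $F$, with $k$ linear in $n$, neither $rb(n,kF)$ nor the Tur\'an number $ext(n,kF)$ has been known even asymptotically. We determine both up to $o(n^2)$, for every graph $F$ and all $2\le k\le n/|F|$. The limiting density is a computable, piecewise quadratic function of $k/n$, which we give in closed form when $F$ is complete multipartite. The result follows from a structure theorem valid for every $H$ with bounded degrees and components of order $o(n)$: some asymptotically extremal $H$-free graph arises from a complete multipartite graph by deleting the edges of at most two complete bipartite graphs. For bipartite $H$ it can be taken to be complete multipartite, or a clique with isolated vertices.\\[0.1in]
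{\bf Keywords:} rainbow number, Tur\'an number, tiling, Motzkin--Straus theorem.\\[0.1in]
{\bf AMS subject classification 2020:} 05C35, 05C55, 05C70.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, except that the pattern graphs in the templates defined below may have loops. We write $|H|$, $e(H)$ and $\chi(H)$ for the order, size and chromatic number of $H$, and $kF$ for the union of $k$ disjoint copies of $F$. An edge-colored graph is {\it rainbow} if its edges have pairwise different colors. The {\it anti-Ramsey number} $f(n,H)$ is the largest number of colors in an edge-coloring of $K_n$ without a rainbow $H$, and $rb(n,H)=f(n,H)+1$ is the {\it rainbow number}. The {\it Tur\'an number} $ext(n,H)$ is the largest size of an $H$-free graph of order $n$. The forbidden graphs $F$ and $H$ are assumed to have no isolated vertices.

Erd\H{o}s, Simonovits and S\'os \cite{ess} found $rb(n,H)$ up to $o(n^2)$ for every fixed $H$. Much less is known when $|H|$ is comparable with $n$. The model case is that of matchings, where both problems are solved. The second theorem below completed work of Schiermeyer \cite{sch}.

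\begin{thm}[Erd\H{o}s and Gallai \cite{eg}]
For $n\ge 2k$,
$$ext(n,kK_2)=\max\Big\{\binom{2k-1}{2},\ \binom{k-1}{2}+(k-1)(n-k+1)\Big\}.$$
\end{thm}

\begin{thm}[Chen, Li and Tu \cite{clt}]
Let $k\ge3$ and $n\ge2k$. Then $rb(n,kK_2)-ext(n,(k-1)K_2)$ equals $3$ if $n=2k\ge14$, and $2$ otherwise.
\end{thm}

What happens when $K_2$ is replaced by an arbitrary graph $F$? Deng, Hou, Liu and Yang \cite{dhly} posed this problem for $rb(n,kF)$ and solved it for many $F$ when $k$ is at most a small multiple of $ext(n,F)/n$. For triangles, see also \cite{llm}. Koml\'os \cite{kom} found the asymptotic minimum degree that forces $kF$, for every $F$. The number of edges that forces $kF$ has been found over the whole range of $k$ only in special cases. Allen, B\"ottcher, Hladk\'y and Piguet \cite{abhp} settled $F=K_3$ for large $n$, and Hou, Hu, Liu and Zhang \cite{hhlz} settled $F=K_4$ asymptotically. Grosu and Hladk\'y \cite{gh} proved an upper bound for bipartite $F$ that is asymptotically sharp for complete bipartite graphs and some others. Chen, Liu, Sun and Wang \cite{clsw} solved the case of the H-shaped tree on six vertices, where a different construction appears.

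In this paper we solve both problems asymptotically for every $F$. The answer comes from one family of graphs. Start with a complete multipartite graph, in which parts of size one are allowed. Choose disjoint families $\mathcal L$ and $\mathcal U$ of parts, and delete all edges between the two families. Then, optionally, choose one part outside $\mathcal L\cup\mathcal U$ and delete all its edges to some of the parts in $\mathcal L$. We call the result a {\it pruned multipartite graph}.

\begin{thm}\label{main}
For all $\Delta$ and $\eps>0$ there is $\delta>0$ with the following property. Let $H$ have at most $n$ vertices, at least two edges, maximum degree at most $\Delta$, and components of order at most $\delta n$.
\begin{itemize}
\item[(a)] Some $H$-free pruned multipartite graph $G$ of order $n$ has at least $ext(n,H)-\eps n^2$ edges. Either $G$ is complete multipartite, or at most $\chi(H)-2$ of its parts lie outside $\mathcal L\cup\mathcal U$.
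\item[(b)] If $H$ is bipartite, then $G$ can be taken to be complete multipartite, or to be $K_{|H|-1}$ together with isolated vertices.
\item[(c)] If the edge $e$ minimizes $\chi(H-e)$, then $|rb(n,H)-ext(n,H-e)|\le\eps n^2$.
\end{itemize}
\end{thm}

For $H=kF$ this leads to a finite formula. A {\it cover} of a graph $T$, possibly with loops, is a vector $w\ge0$ of {\it weights} on $V(T)$ such that
$$\sum_{v\in V(F)}w_{\varphi(v)}\ge1\quad\text{for every homomorphism }\varphi:F\to T.$$
A {\it $\gamma$-template for $F$} is a triple $(T,x,w)$, where $x$ is a positive probability vector of {\it masses} on $V(T)$ and $w$ is a cover with $w\cdot x\le\gamma$. Its {\it value} is $x^{\top}Ax$, where $A$ is the adjacency matrix of $T$ and a loop gives the entry $1$. A blow-up of $T$ with parts of sizes $x_in$ has total weight at most $\gamma n$, so it contains at most $\gamma n$ disjoint copies of $F$.

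Let $T_h$ consist of five cliques $C_1,\dots,C_5$ of order $h$, each with one looped vertex, where $C_i$ is completely joined to $C_j$ if $1\le|i-j|\le2$. For $h=|F|$, let $\pi_F(\gamma)$ be the largest value of a $\gamma$-template for $F$ on an induced subgraph of $T_h$.

\begin{thm}\label{tiling}
Let $F$ be a graph of order $h$. Then, uniformly for $2\le k\le n/h$,
$$rb(n,kF)=ext(n,kF)+o(n^2)=\pi_F(k/n)\,\frac{n^2}{2}+o(n^2).$$
The function $\pi_F$ is continuous on $[0,1/h]$. It consists of finitely many polynomial pieces of degree at most two with rational coefficients, which can be computed from $F$. If $F$ is bipartite, then
\begin{equation}\label{bip}
\pi_F(\gamma)=\max\big\{h^2\gamma^2,\ 1-\min(x_1^2+\dots+x_{h-1}^2)\big\}.
\end{equation}
Here the minimum is over probability vectors $x\in\mathbb R^h$ and covers $0=w_1\le\dots\le w_h$ of $K_h$ with $w\cdot x\le\gamma$.
\end{thm}

For complete multipartite graphs we carry out the optimization.

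\begin{thm}\label{multi}
Let $F=K_{a_1,\dots,a_r}$, where $r\ge2$ and $a_1\ge\dots\ge a_r\ge1$. Let $0\le\gamma\le1/|F|$ and put $W_t=\gamma(a_{t+1}+\dots+a_r)$. Then $1-\pi_F(\gamma)$ is the least of the numbers
\begin{equation}\label{list}
\frac{(1-W_{r-1})^2}{r-1}\qquad\text{and}\qquad \frac{y^2}{t}+2zW_t-(r-t-3)z^2,
\end{equation}
where $t\in\{0,\dots,r-2\}$, $y,z\ge0$, $y+z=1-W_t$ and $(r-t-2)z\le W_t$. For $t=0$ we require $y=0$ and read $y^2/t$ as $0$.
\end{thm}

The densities found in \cite{abhp,hhlz}, and the bound of \cite{gh}, are special cases of Theorem \ref{multi}. All our results are asymptotic, and we do not determine lower order terms. We also leave open whether the optional step in the definition of a pruned multipartite graph is ever needed.

The duality between tilings and covers in dense graphs is known; see Hladk\'y, Hu and Piguet \cite{hhp}. By itself it leaves an optimization over graphs of unbounded order. Our new tool is Theorem \ref{structure}, which extends the Motzkin--Straus theorem to the case of one additional linear constraint.

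\section{Preliminaries}

We write $\one$ for the all-ones vector, $\one_S$ for the indicator of a set $S$, and $\ee_i$ for a unit vector. Put $x(S)=\sum_{i\in S}x_i$. A cover restricts to a cover of every induced subgraph, so vertices whose mass becomes zero will be discarded without comment.

\begin{thm}[Motzkin and Straus \cite{ms}]\label{ms}
If a loopless graph has adjacency matrix $A$ and clique number $\omega$, then the maximum of $x^{\top}Ax$ over probability vectors is $1-1/\omega$.
\end{thm}

We use the regularity lemma and its embedding lemma in their standard forms; see \cite{ks}. Part (c) below follows from the first two parts and Tur\'an's theorem.

\begin{thm}\label{reg}
\begin{itemize}
\item[(a)] For $\eta>0$ there is $M$ such that every graph of order $n\ge M$ has disjoint vertex sets $V_1,\dots,V_t$ of equal size $m$, with $1/\eta\le t\le M$ and $tm\ge(1-\eta)n$, for which all but at most $\eta t^2$ pairs are $\eta$-regular.
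\item[(b)] For $d>0$ and $\Delta$ there are $\eta,c>0$ as follows. Let the sets $V_i$, $i\in V(T)$, be disjoint and of size $m$, and let $(V_i,V_j)$ be $\eta$-regular of density at least $d$ for every edge $ij$ of the loopless graph $T$. If $C$ has maximum degree at most $\Delta$ and order at most $cm$, and $\varphi:C\to T$ is a homomorphism, then $C$ can be embedded with each vertex $v$ in $V_{\varphi(v)}$.
\item[(c)] For $r\ge2$, $\Delta$ and $\eps>0$ there is $c>0$ such that every graph of order $n$ with at least $(1-\frac1{r-1}+\eps)\frac{n^2}2$ edges contains every $r$-colorable graph of maximum degree at most $\Delta$ and order at most $cn$.
\end{itemize}
\end{thm}

\begin{lem}\label{basic}
Let $(T,x,w)$ be a $\gamma$-template for $F$, where $\gamma|F|<1$.
\begin{itemize}
\item[(a)] Every clique with at least $\chi(F)$ vertices has average weight greater than $\gamma$.
\item[(b)] There is a $\gamma$-template $(T,x,w')$ in which some vertex has weight $0$.
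\end{itemize}
\end{lem}

\pf Send the $\chi(F)$ color classes of $F$ to distinct, uniformly random vertices of the clique. The expected weight of this homomorphism is $|F|$ times the average weight of the clique, and it is at least $1$. This proves (a).

For (b), let $w_0\le\gamma$ be the least weight and put $w'=(w-w_0\one)/(1-|F|w_0)$. This is a cover, and $w'\cdot x\le(\gamma-w_0)/(1-|F|w_0)\le\gamma$.\qed

The next two lemmas pass from templates to graphs and back.

\begin{lem}\label{blow}
Let $(T,x,w)$ be a $\gamma$-template for $H$ with value $\lambda$ and with a vertex of weight $0$. If $0\le N\le n$ and $N\gamma<1$, then some blow-up of $T$ of order $n$ is $H$-free and has at least $\lambda N^2/2-2|T|n$ edges.
\end{lem}

\pf Replace each vertex $i$ by $\lfloor Nx_i\rfloor$ copies, and add further copies of a vertex of weight $0$ until the order is $n$. Join two vertices when their originals are adjacent. The total weight is at most $N\gamma<1$, so there is no copy of $H$. The bound on the size follows from $\lfloor a\rfloor\lfloor b\rfloor\ge ab-a-b$.\qed

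\begin{lem}\label{dual}
For all $\Delta$ and $0<\eps<1/10$ there are $M$ and $\delta>0$ as follows. Let $H$ have at most $n$ vertices, maximum degree at most $\Delta$, and components of order at most $\delta n$. Put $\gamma=1/((1-3\eps)n)$. Then $H$ has a loopless $\gamma$-template with at most $M$ vertices whose value $\lambda$ satisfies $ext(n,H)\le\lambda n^2/2+\eps n^2$.
\end{lem}

\pf Choose $\eta$ small in terms of $\eps$ and $\Delta$, take $M$ from Theorem \ref{reg}(a), and then choose $\delta$ sufficiently small. Note that $n\ge2/\delta$. Apply Theorem \ref{reg}(a) to an extremal $H$-free graph $G$. Let $T$ be the graph of the $\eta$-regular pairs of density at least $\eps$, and let $x$ be uniform. Then $\lambda=2e(T)/t^2$ and
$$e(G)\le e(T)m^2+(\eps/2+3\eta)n^2\le\lambda n^2/2+\eps n^2 .$$
If there is no homomorphism $H\to T$, take $w=0$. Otherwise let $P$ be the convex hull of the load vectors $(|\varphi^{-1}(i)|)_{i\in V(T)}$ of these homomorphisms.

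Suppose that a point of $P$ has all coordinates at most $(1-2\eps)m$. It is the expected load of a random homomorphism. Sample the restrictions of this homomorphism to the components of $H$ independently. The expected loads are unchanged, and each has variance at most $\delta n^2$. By Chebyshev's inequality, some homomorphism $\varphi$ has all loads at most $(1-\eps)m$. Now embed the components one at a time according to $\varphi$. At every stage each $V_i$ has $\lceil\eps m\rceil$ unused vertices. Along the edges of $T$, these subsets form $(2\eta/\eps)$-regular pairs of density at least $\eps/2$. So Theorem \ref{reg}(b) embeds the next component, and finally $H\subseteq G$, a contradiction.

Thus $P$ is disjoint from $\{z:z_i\le(1-2\eps)m\text{ for all }i\}$. A separating hyperplane gives a nonzero $w\ge0$ with $w\cdot z\ge(1-2\eps)m\sum_iw_i$ on $P$. Scale $w$ so that the right side is $1$. Then $w$ is a cover, and $w\cdot x=1/((1-2\eps)mt)\le\gamma$.\qed

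Call a loopless $\gamma$-template $(T,x,w)$ {\it reduced} if no $\gamma$-template on an induced subgraph of $T$ has larger value, and none on a proper induced subgraph has the same value. Weights can be truncated at $1$. Hence, by compactness, every loopless template can be replaced by a reduced one on an induced subgraph without lowering the value. A reduced template stays reduced when $w$ is replaced by any other cover $w'$ with $w'\cdot x\le\gamma$.

\section{Main results}

We first reduce the rainbow problem to the Tur\'an problem. The doubling argument in the upper bound goes back to \cite{ess}.

\begin{prop}\label{rainbow}
Part (c) of Theorem \ref{main} holds.
\end{prop}

\pf Put $H^*=H-e$ and $r=\chi(H^*)$, so that $2\le r\le\Delta+1$. Let $t_{r-1}(n)$ be the size of the $(r-1)$-partite Tur\'an graph. Then $ext(n,H^*)\ge t_{r-1}(n)$.

Suppose that a coloring of $K_n$ has more than $ext(n,H^*)+\eps n^2/2$ colors, and let $G$ contain one edge of each color. Let $e=ab$ lie in the component $C$ of $H$. Form $D$ from two copies of $C-e$ by identifying the two copies of $a$ and the two copies of $b$. By Theorem \ref{reg}(c), we may assume that $D\subseteq G$. Let $g$ be the edge of $G$ with the same color as $ab$. One of the two copies of $C-e$ avoids $g$, and with $ab$ it forms a rainbow $C$. Delete from $G$ the edge $g$ and all edges meeting $V(D)$. More than $ext(n,H^*)$ edges remain, so they contain $H-V(C)$. This completes a rainbow $H$.

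For the lower bound it suffices to find a graph $G'$ with at least $ext(n,H^*)-\eps n^2$ edges that contains $H-e'$ for no edge $e'$. We then color $G'$ rainbow and give all other edges one further color. If $ext(n,H^*)\le t_{r-1}(n)+\eps n^2$, the Tur\'an graph will do. Otherwise take an extremal $H^*$-free graph $G$. Choose a set $S$ of $\lfloor\eps n\rfloor$ vertices on which the edge density is at least that of $G$, and obtain $G'$ by deleting all edges meeting $S$. Suppose that $G'$ contains $H-e'$, with $e'$ in the component $C'$. Then $G-S$ contains $H-V(C')$, while $G[S]$ contains $H^*[V(C')]$ by Theorem \ref{reg}(c). So $H^*\subseteq G$, a contradiction.\qed

The next theorem describes all reduced templates.

\begin{thm}\label{structure}
Let $(T,x,w)$ be a reduced $\gamma$-template for $F$, where $\gamma|F|<1$ and $T$ is not complete. Let $K$ be a largest clique of $T$ and $L=V(T)\setminus K$. For $\ell\in L$, let $M_\ell$ be the set of non-neighbors of $\ell$ in $K$. Then the following hold.
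\begin{itemize}
\item[(a)] $w\cdot x=\gamma$.
\item[(b)] $L$ is a clique. There is $U\subseteq K$ with $|U|\ge2$ such that $L'=\{\ell\in L:M_\ell=U\}$ is nonempty. If $L'\ne L$, there is $u_0\in K\setminus U$ such that $M_\ell=U\cup\{u_0\}$ for all $\ell\in L\setminus L'$.
\item[(c)] $w_\ell<w_v$ whenever $\ell\in L$ and $v\in M_\ell$.
\item[(d)] The set $R=K\setminus U$ has at most $\chi(F)-2$ vertices. If $R=\emptyset$, or if $L'$ has average weight at most $\gamma$, then $R\cup L'$ has average weight at most $\gamma$.
\end{itemize}
\end{thm}

\pf Let $B=\one\one^{\top}-A$. Thus $B_{ij}=1$ if $i=j$ or $ij$ is a non-edge, and $B_{ij}=0$ otherwise. Put $q(y)=y^{\top}By$, $\beta=q(x)$ and $\omega=|K|$. The value of the template is $1-\beta$. Note that $q(\ee_i-\ee_j)=0$ for every non-edge $ij$. We begin with two claims.

\medskip\noindent{\bf Claim 1.} {\it The vector $Bx$ is not constant, $w\cdot x=\gamma$, and $\beta>1/\omega$.}

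Take a non-edge $ij$ with $w_i\le w_j$. If $Bx$ were constant, moving all the mass of $j$ to $i$ would preserve $q$ and would not increase $w\cdot x$. This is impossible in a reduced template. So $x$ is not a local minimum of $q$ among probability vectors. It follows that the constraint $w\cdot x\le\gamma$ is tight, and Theorem \ref{ms} gives $\beta>1/\omega$. This proves the claim and (a).

\medskip
Let $Y=\{y:\one\cdot y=w\cdot y=0\}$. Since $x$ can be perturbed in both directions along any $y\in Y$, we have $y^{\top}Bx=0$ on $Y$. Moreover, $q(y)>0$ for every nonzero $y\in Y$. Otherwise we could move along $y$ until a mass vanishes, without increasing $q$. Hence for every real vector $u$, even one with negative entries,
\begin{equation}\label{affine}
\one\cdot u=1\ \text{ and }\ w\cdot u=\gamma\quad\Longrightarrow\quad q(u)=\beta+q(u-x)\ge\beta .
\end{equation}
Also $Bx$ lies in the span of $\one$ and $w$, so
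\begin{equation}\label{kkt}
Bx=\beta\one-\mu(w-\gamma\one)
\end{equation}
for some $\mu$. By Claim 1, $\mu\ne0$ and $w$ is not constant. If $\mu<0$, moving a little mass to a lighter vertex would decrease both $q$ and $w\cdot x$. So $\mu>0$.

\medskip\noindent{\bf Claim 2.} {\it Let $\one\cdot u=1$. If some $y\ne0$ satisfies $\one\cdot y=0$, $y^{\top}Bu=0$ and $q(y)\le0$, then $q(u)\ge\beta$.}

Indeed, $y\notin Y$, so $w\cdot y\ne0$. Choose $\tau$ with $w\cdot(u+\tau y)=\gamma$. By (\ref{affine}), $\beta\le q(u)+\tau^2q(y)\le q(u)$.

\medskip
We now prove (b). The vector $\one_K/\omega$ has $q(\one_K/\omega)=1/\omega<\beta$. By Claim 2,
\begin{equation}\label{pos}
q(y)>0\quad\text{whenever }y\ne0,\ \one\cdot y=0\text{ and }By\text{ vanishes on }K.
\end{equation}
For $\ell\in L$, put $m_\ell=|M_\ell|\ge1$ and $y_\ell=\one_{M_\ell}-\ee_\ell$. Then $By_\ell$ vanishes on $K$, and
$$\one\cdot y_\ell=m_\ell-1,\qquad y_\ell^{\top}By_{\ell'}=B_{\ell\ell'}-|M_\ell\cap M_{\ell'}| .$$
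In particular $q(y_\ell)=1-m_\ell$, so (\ref{pos}) rules out $m_\ell=1$. For distinct $\ell,\ell'\in L$, (\ref{pos}) now gives
$$0<q\Big(\frac{y_\ell}{m_\ell-1}-\frac{y_{\ell'}}{m_{\ell'}-1}\Big)
=\frac{2-|M_\ell\triangle M_{\ell'}|-2B_{\ell\ell'}}{(m_\ell-1)(m_{\ell'}-1)} .$$
So $\ell$ and $\ell'$ are adjacent, and $|M_\ell\triangle M_{\ell'}|\le1$. By parity, three distinct sets cannot pairwise differ in one element. Thus there are at most two distinct sets $M_\ell$, and (b) holds with $U$ the smallest of them.

To prove (c), let $u=\one_K/\omega$. As $q(u)<\beta$ and the template is reduced, $w\cdot u>\gamma$. Let $v\in M_\ell$ and $y=\ee_v-\ee_\ell$. Since $q(y)=0$, we have $y\notin Y$, that is, $w_v\ne w_\ell$. If $w_v<w_\ell$, then $w\cdot(u+\tau y)=\gamma$ for some $\tau>0$. But
$$q(u+\tau y)=\frac1\omega+\frac{2\tau(1-m_\ell)}{\omega}<\beta,$$
which contradicts (\ref{affine}).

It remains to prove (d). Put $p=|L'|$, $s=|U|$ and
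$$a=\frac{s-1}{ps-1},\qquad b=\frac{p-1}{ps-1},\qquad z=\one_R+a\one_{L'}+b\one_U .$$
Since $a+sb=b+pa=1$, the vector $Bz$ equals $1$ on $K\cup L'$. On $L\setminus L'$ it equals $1+sb\ge1$. Let $\sigma=\one\cdot z$ and $u=z/\sigma$. Then $q(u)=1/\sigma$ and $u^{\top}Bx\ge1/\sigma$. Claim 2, applied with $y=\ee_v-\ee_\ell$ for some $v\in U$ and $\ell\in L'$, gives $1/\sigma\ge\beta$. Hence $u^{\top}Bx\ge\beta$, and (\ref{kkt}) yields $w\cdot u\le\gamma$.

Let $\bar w$ be the average weight of $L'$. By (c), every weight in $U$ exceeds $\bar w$. Therefore
$$\sum_{v\in R}(w_v-\gamma)+\theta(\bar w-\gamma)\le0,\qquad\text{where }\theta=pa+sb .$$
Here $\theta=1$ if $p=1$, and $1<\theta<2$ otherwise, so $1\le\theta\le p$. If $R=\emptyset$, this gives $\bar w\le\gamma$. Whenever $\bar w\le\gamma$, we may replace $\theta$ by $p$, and so the clique $R\cup L'$ has average weight at most $\gamma$. If $\bar w>\gamma$, we may replace $\theta$ by $1$, and so the same holds for $R$ together with a lightest vertex of $L'$. In both cases Lemma \ref{basic}(a) gives $|R|+1<\chi(F)$.\qed

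\begin{cor}\label{bipcor}
Let $F$ be bipartite and $\gamma|F|<1$. Then every reduced $\gamma$-template for $F$ is complete or has value at most $(\gamma|F|)^2$.
\end{cor}

\pf Suppose that $T$ is not complete. By Theorem \ref{structure}(d), $R=\emptyset$ and $L=L'$ has average weight at most $\gamma$. By Lemma \ref{basic}(a), $L$ is a single vertex, which is isolated. So the value is at most $x(U)^2$.

Suppose that $x(U)>\gamma|F|$, and let $w_0$ be the least weight in $U$. Then $w_0x(U)\le\gamma$, so $|F|w_0<1$. The vector $w'=(w-w_0\one)/(1-|F|w_0)$, restricted to $U$, is a cover of $T[U]$ with $\sum_{v\in U}w'_vx_v\le\gamma$. Move the mass of $L$ to a vertex $v\in U$ with $w'_v=0$. This gives a smaller template of at least the same value, a contradiction.\qed

\noindent{\it Proof of Theorem \ref{main}.} Part (c) is Proposition \ref{rainbow}. It suffices to prove (a) and (b) with $\eps$ replaced by an absolute constant multiple of $\eps$. Take $\gamma$ and a template from Lemma \ref{dual}. Make it reduced, and let $\lambda$ be its value.

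Case 1. $\lambda\le(\gamma|H|)^2$.

The graph consisting of $K_{|H|-1}$ and isolated vertices is $H$-free and has at least $\lambda(1-3\eps)^2n^2/2-2n$ edges. It is a pruned multipartite graph with no part outside $\mathcal L\cup\mathcal U$.

Case 2. $\lambda>(\gamma|H|)^2$.

Now $\gamma|H|<1$. By Lemma \ref{basic}(b) and Lemma \ref{blow} with $N=(1-4\eps)n$, some blow-up of $T$ is $H$-free and has at least $\lambda(1-4\eps)^2n^2/2-2Mn$ edges. By Theorem \ref{structure}(b) and (d), it has the form required in (a). If $H$ is bipartite, it is complete multipartite by Corollary \ref{bipcor}.\qed

\noindent{\it Proof of Theorem \ref{tiling}.} We first establish the properties of $\pi_F$.

\medskip\noindent{\bf Claim 1.} {\it $\pi_F(\gamma)$ is the supremum of the values of all $\gamma$-templates for $F$, and also of all reduced ones.}

Splitting each looped vertex into a large clique with equal masses and unchanged weights preserves the cover, and changes the value arbitrarily little. So the two suprema agree. If $\gamma\ge1/h$, a single looped vertex of weight $1/h$ has value $1$. Suppose that $\gamma<1/h$, and consider a reduced template. If $T$ is not complete, the five classes
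$$L\setminus L',\quad L',\quad R\setminus\{u_0\},\quad \{u_0\},\quad U$$
are joined in the same way as $C_1,\dots,C_5$, with $u_0$ omitted when $L=L'$. If $T$ is complete, we use a single class.

In a class with at least $h$ vertices, order the weights as $w_1\le w_2\le\cdots$. Merge all vertices from the $h$-th on into one looped vertex of weight $w_h$. The value does not decrease, and $w\cdot x$ does not increase. To see that we still have a cover, suppose that a homomorphism sends $j$ vertices of $F$ to the looped vertex. At least $j$ of the first $h$ original vertices of the class receive no other vertex of $F$. Send the $j$ vertices injectively to these. This gives a homomorphism to the original graph of no greater weight. After merging in every such class we have an induced subgraph of $T_h$, which proves the claim.

\medskip
Adding an isolated vertex of weight $0$ and rescaling the masses now shows that
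\begin{equation}\label{scale}
\pi_F(c\gamma)\ge c^2\pi_F(\gamma)\qquad(0<c\le1).
\end{equation}

\noindent{\bf Claim 2.} {\it On $[0,1/h]$, the function $\pi_F$ is the maximum of a computable finite list of rational polynomials of degree at most two, each restricted to a closed interval with rational endpoints.}

For each induced subgraph $T$ of $T_h$, the covers form a rational polyhedron, and for fixed $x$ the minimum of $w\cdot x$ is attained at one of its vertices. So only finitely many rational pairs $(T,w)$ matter. For each pair we maximize $x^{\top}Ax$ on the polytope $x\ge0$, $\one\cdot x=1$, $w\cdot x\le\gamma$. Take a maximizer in a face of least dimension. The quadratic form is negative definite on the directions of that face, since otherwise we could move to a smaller face without loss. So the maximizer is the unique critical point on the affine hull of the face.

This hull is given by the support of $x$, the equation $\one\cdot x=1$, and possibly the independent equation $w\cdot x=\gamma$. For each of these finitely many choices, the critical point is an affine function of $\gamma$ with rational coefficients. It is feasible on a closed interval with rational endpoints. This proves the claim.

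\medskip
By Claim 2, $\pi_F$ is upper semicontinuous. Being nondecreasing, it is right-continuous, and (\ref{scale}) shows that it is left-continuous.

Multiplying the weights by $k$ turns the $\gamma$-templates for $kF$ into the $k\gamma$-templates for $F$. So Lemma \ref{dual}, Claim 1 and (\ref{scale}) give, for large $n$ and all $1\le k\le n/h$,
$$ext(n,kF)\le(1-3\eps)^{-2}\pi_F(k/n)\frac{n^2}2+\eps n^2 .$$
Conversely, $ext(n,kF)\ge\pi_F(k/n)n^2/2-O(n)$. For $kh<n$ this follows from Lemmas \ref{basic}(b) and \ref{blow} with $N=n-1$, and for $kh=n$ we use $K_{n-1}\cup K_1$. When $k\ge2$, every $ext(n,kF-e)$ lies between $ext(n,(k-1)F)$ and $ext(n,kF)$. So Proposition \ref{rainbow} and the uniform continuity of $\pi_F$ give the formula for $rb(n,kF)$.

Finally, let $F$ be bipartite. We may assume that $\gamma<1/h$. By (\ref{scale}), $\pi_F(\gamma)\ge h^2\gamma^2$. By Corollary \ref{bipcor}, a reduced template of larger value is complete, and we may assume that its least weight is $0$. Pad it to order at least $h$ with heavy vertices of mass zero, and merge as in Claim 1. This gives a pair $(x,w)$ as in (\ref{bip}). Conversely, by the same merging argument, every such pair gives a template on $K_h$ with a loop at the last vertex. Its value is $1-x_1^2-\dots-x_{h-1}^2$.\qed

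\noindent{\bf Example.} Let $F$ be obtained from $K_{2,2}$, with sides $S$ and $S'$, by adding three vertices with neighborhood $S$ and three with neighborhood $S'$. Weights $0=w_1\le\dots\le w_{10}$ cover $K_{10}$ exactly when $5w_2\ge1$ and $2w_2+2w_3\ge1$. Indeed, colorings with class sizes $(5,5)$ and $(6,2,2)$ exist. In any coloring, either the first class meets $S\cup S'$ and misses at least five vertices, or $S\cup S'$ receives weight at least $2w_2+2w_3$. So in (\ref{bip}) we may take $w_3=\dots=w_{10}$, with $(w_2,w_3)=(\frac15,\frac3{10})$ or $(\frac14,\frac14)$. We find that $\pi_F(\gamma)$ equals, in turn,
$$10\gamma-50\gamma^2,\qquad 1-\tfrac1{10}(3-10\gamma)^2,\qquad 8\gamma-16\gamma^2,\qquad 100\gamma^2,$$
with transitions at $\frac1{20}$, $\frac{5-\sqrt{10}}{30}$ and $\frac2{29}$. The second piece comes from the join of a clique and two independent sets of different sizes. Thus even a bipartite graph can have four regimes.

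\medskip
\noindent{\it Proof of Theorem \ref{multi}.} For $\gamma=1/|F|$ we have $\pi_F(\gamma)=1$, and the choice $t=z=0$ gives $0$ in (\ref{list}). The constructions below show that no number in (\ref{list}) is less than $1-\pi_F(\gamma)$. They extend those given for cliques in \cite{abhp,hhlz}.

For the first number, join $r-1$ vertices of equal mass and weight $0$ to each other and to a looped vertex of mass $W_{r-1}$ and weight $1/a_r$. For the second, take $t$ vertices of mass $y/t$ and a vertex $\ell$ of mass $z$, all of weight $0$. Add $r-t-2$ vertices of mass $z$ and a looped vertex of mass $W_t-(r-t-2)z$, all of weight $1/(a_{t+1}+\dots+a_r)$. Join all pairs except $\ell$ and the looped vertex. No homomorphism from $F$ uses $\ell$, since its neighborhood is a loopless $K_{r-2}$. The other $t$ vertices of weight $0$ receive at most $a_1+\dots+a_t$ vertices of $F$. So both constructions are $\gamma$-templates, and their values are $1$ minus the numbers in (\ref{list}).

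For the converse, let $\gamma<1/|F|$ and let $(T,x,w)$ be a reduced template with least weight $0$. With $q$ as in Theorem \ref{structure}, we must show that $q(x)$ is at least one of the numbers in (\ref{list}).

A homomorphism from $F$ can be made constant on each part of $F$ by using the lightest vertex in the image of that part. So $w$ is a cover exactly when
$$c_Q(w):=a_1w_{(1)}+\dots+a_rw_{(r)}\ge1$$
for every maximal clique $Q$ of order at least $r$, where $w_{(1)}\le w_{(2)}\le\cdots$ are the weights in $Q$.

Let $\theta_j$ run over the positive values of $w$, and consider the vectors $w'=\sum_jb_j\one_{\{w\ge\theta_j\}}$ with $b_j\ge0$. They include $w$, and they are nondecreasing functions of $w$. Hence $c_Q(w')$ and $w'\cdot x$ are linear in the $b_j$. Minimizing $w'\cdot x$ at a basic solution of this linear program gives the following fact.

\begin{itemize}
\item[$(*)$] If $d$ of the inequalities $c_Q\ge1$ imply the others for all these vectors $w'$, then we may assume that $w$ takes at most $d$ positive values.
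\end{itemize}

Case 1. $T$ is complete.

If $|T|<r$, then $q(x)\ge1/(r-1)$. Otherwise, by $(*)$, $w$ has a single positive value. Let $t$ vertices have weight $0$, so that $1\le t\le r-1$. The others have total mass at most $W_t$. Thus $q(x)\ge(1-W_t)^2/t$, which occurs in (\ref{list}), with $z=0$ if $t\le r-2$.

Case 2. $T$ is not complete.

We use the notation and parts (a)--(d) of Theorem \ref{structure}, which remain valid after each change of $w$. Put $Q=(R\setminus\{u_0\})\cup L$, with $u_0$ omitted when $L=L'$. Every clique lies in $K$, $Q$ or $R\cup L'$. The inequality for $Q$ implies that for $R\cup L'$, because $u_0$ can be exchanged for a lighter vertex of $L\setminus L'$. By $(*)$, we may assume that $w$ has at most two positive values.

Subcase 2.1. $|Q|\ge r$.

If $w$ vanishes on $L$, then by (d) the clique $R\cup L'$ has average weight at most $\gamma$. Then so does $Q$, contrary to Lemma \ref{basic}(a). Hence some vertex of $L$ has positive weight. By (c), there are two positive values $\theta_1<\theta_2$, all weights in $U$ equal $\theta_2$, and all weights in $L$ are at most $\theta_1$.

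For each $\theta<\theta_2$, the vertices of $K$ with weight at most $\theta$ lie in $R$, so there are at most $r-2$ of them. The clique $Q$ has at least as many such vertices, and strictly more when $\theta=\theta_1$. Therefore $c_K(w)>c_Q(w)\ge1$. We can now lower a weight in $U$ slightly and keep a cover, which contradicts (a).

Subcase 2.2. $|Q|<r$.

Only $K$ can impose an inequality, so by $(*)$ we may assume that $w$ has at most one positive value $\theta$. By (c), $w=0$ on $L$ and $w=\theta$ on $U\cup\{u_0\}$. Let $t\le r-2$ be the number of vertices of weight $0$ in $K$. Let $y$ be their total mass, and put $z=x(L)$. By (a), $w$ cannot be scaled down and $w\cdot x=\gamma$. So $|K|\ge r$ and $c_K(w)=1$, and the vertices of weight $\theta$ have total mass $W_t$. Thus $y+z=1-W_t$.

The vertices outside $U$, other than these $t$, split into at most $r-t-1$ independent sets: use single vertices of $Q$, and put $u_0$ with one of its non-neighbors. Let $m_j$ be the masses of these sets. For $0\le\zeta\le z$, the inequality $m_j^2\ge2\zeta m_j-\zeta^2$ gives
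$$q(x)\ge\frac{y^2}{t}+\sum_jm_j^2+2z\,x(U)\ge\frac{y^2}{t}+2\zeta(z+W_t)-(r-t-1)\zeta^2 .$$
If $(r-t-2)z\le W_t$, take $\zeta=z$ to obtain the second expression in (\ref{list}). Otherwise take $\zeta=(z+W_t)/(r-t-1)<z$. Then
$$q(x)\ge\frac{y^2}{t}+\frac{(1-y)^2}{r-t-1}\ge\frac1{r-1}\ge\frac{(1-W_{r-1})^2}{r-1},$$
which completes the proof.\qed

\end{document}
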